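\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\allowdisplaybreaks

\begin{document}

\title[The optimal error term for bounded arithmetic functions]{The optimal error term for sums of bounded arithmetic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A(s)=\sum_n a_nn^{-s}$ with $|a_n|\le1$. How well can one estimate $\sum_{n\le x}a_nn^{-s}$ from knowledge of $A$ up to height $T$? For real $s$, Chirre and Helfgott found the optimal leading constant, and gave an error term of order $1/\log x$.

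We determine the optimal bound up to $o(1/\log x)$. Its second term is negative: if $A$ is holomorphic and bounded by $K$ on a rectangle of height $T$, the bound is what the leading constant would give at the greater height
\[T+\frac{1}{\pi\log x}\log\frac{\sqrt8\,\log x}{K\sqrt{\log\log x}}.\]
For real $a_n$ we solve the same problem for all complex $s$ with $|\Im s|<T$, finding the whole set of values that the error can take. We also extend the explicit formula of Chirre and Helfgott to complex $s$, drop its growth condition, and remove two of its error terms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic problem}
Let $|a_n|\le1$ and $A(s)=\sum_na_nn^{-s}$. Suppose we know how $A$ continues past $\Re s=1$ for $|\Im s|\le T$, and know nothing higher up. We wish to estimate $\sum_{n\le x}a_nn^{-s}$. Throughout,
\[s=\sigma+it,\qquad |t|<T,\qquad z=s-1,\qquad \delta=\frac{\pi}{2T}.\]

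Chirre and Helfgott \cite[Thm.~1.1]{CH} treat real $s=\sigma$. They assume that $T\ge4\pi$, that $x>e^2T$, that $A$ is meromorphic on $\mathbb C$, and that $A(\rho)T^\rho$ is bounded on a ``ladder'' reaching to $\Re\rho=-\infty$. They show that $x^{\sigma-1}\sum_{n\le x}a_nn^{-\sigma}$ then differs from a weighted sum of residues by at most
\begin{equation}\label{eq:CH}
\frac{\tanh\delta(\sigma-1)}{\sigma-1}+\frac{\pi}{4T^2}\left(\frac1L+\frac1{L^2}+I\right)+\frac2x,\qquad L=\log\frac xT,
\end{equation}
where $I$ is an integral of $|A|$ at height $\pm T$, of order $1/\log^2x$. (At $\sigma=1$, the first term means $\delta$.)

\subsection{Two questions}
The first term in \eqref{eq:CH} cannot be lowered \cite[\S3.2]{CH}. The rest is $\sim\pi/(4T^2\log x)$ as $x\to\infty$. What should stand in its place? And what happens for non-real $s$, a case that already arises in \cite[\S9.3]{CH}?

\subsection{Results}
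\subsubsection{The optimal bound}
Fix $T,K>0$ and $0<\sigma_0<1$, and let $R=[\sigma_0,1]+i[-T,T]$. Let $\cA$ be the set of complex sequences with $|a_n|\le1$ such that $A$ continues holomorphically to a neighborhood of $R$ and $|A|\le K$ on $R$. Put
\[E(s,x)=x^{s-1}\Big(\sum_{n\le x}\frac{a_n}{n^s}-\mathbf 1_{\sigma\ge1}A(s)\Big).\]
Every series with $|a_n|\le 1$ covered by \cite[Thm.~1.1]{CH} lies in $\cA$ for some $\sigma_0$ and $K$, and the residues not accounted for in $E$ contribute a negative power of $x$.

\begin{theorem}\label{thm:real}
For every real $\sigma$, as $x\to\infty$,
\[\sup_{\cA}|E(\sigma,x)|=\frac{\tanh\delta(\sigma-1)}{\sigma-1}-\frac{\log\log x-\frac12\log\log\log x+\log\frac{\sqrt8}{K}+o(1)}{2T^2\cosh^2(\delta(\sigma-1))\,\log x}.\]
\end{theorem}

The correction to the leading constant is thus negative, and larger than $1/\log x$ by an unbounded factor. Note that the statement is uniform over $\cA$. For a single $A$ one could raise $T$ a little, but by an amount that depends on $A$.

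To state the result for complex $s$, define $Z_T:\R\to\mathbb C$ by
\begin{equation}\label{eq:Z}
Z_T(\theta)=\frac1z\left(\frac{e^{z\theta}}{\cosh\delta z}-1\right)\quad(|\theta|\le\delta),\qquad Z_T(\theta+2\delta)=-Z_T(\theta),
\end{equation}
with $Z_T(\theta)=\theta$ on $[-\delta,\delta]$ if $z=0$. This is a closed curve with corners at $\pm(\tanh\delta z)/z$. It consists of two arcs of logarithmic spirals, which are circular if $\sigma=1$, $t\ne0$, and flatten to a segment if $t=0$. Let $\Omega_T(s)$ be its convex hull.

\begin{theorem}\label{thm:lens}
Let $|\Im s|<T$, and let
\[T^*=T+\frac1{\pi\log x}\log\frac{\sqrt8\,\log x}{K\sqrt{\log\log x}}.\]
As $x\to\infty$, the set of values of $E(s,x)$, taken over the real sequences in $\cA$, lies at Hausdorff distance $o(1/\log x)$ from $\Omega_{T^*}(s)$.
\end{theorem}

\subsubsection{An explicit formula}
We now allow poles, and let $T$ vary. Define the weights
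\begin{equation}\label{eq:w}
w_\theta(\xi)=\frac{\delta\,e^{(z-\xi)\theta}}{\sinh\delta(\xi-z)}\quad(|\theta|<\delta),\qquad w_\delta(\xi)=\delta\big(\coth\delta(\xi-z)+\tanh\delta z\big).
\end{equation}
For real $s$, $w_\delta$ is the weight in \cite{CH}. For $|c|=1$, write $H_T(c)=\max_\theta\Re(cZ_T(\theta))$; this is the support function of $\Omega_T(s)$.

\begin{theorem}\label{thm:explicit}
Let $|a_n|\le1$, $T\ge4\pi$, $x\ge e^2T$ and $|t|<T$. Let $\sigma_0<1$, $\sigma_0\ne\sigma$. Assume that $A$ continues meromorphically to a neighborhood of $[\sigma_0,1]+i[-T,T]$, with no poles on the top, bottom or left side. Put $S=x^{s-1}\sum_{n\le x}a_nn^{-s}$,
\[\mathcal R_\theta=\sum_{\substack{\Re\rho>\sigma_0\\|\Im\rho|<T}}\Res_\rho\,w_\theta(\rho-1)A(\rho)x^{\rho-1}+\frac1{2\pi i}\int_{\sigma_0-iT}^{\sigma_0+iT}w_\theta(\rho-1)A(\rho)x^{\rho-1}d\rho,\]
and $I=\frac12\sum_\pm\int_0^{1-\sigma_0}\tau|A(1-\tau\pm iT)|x^{-\tau}d\tau$.

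{\rm(a)} We have
\[|S-\mathcal R_\delta|\le\sec^2(\delta t)\left(\frac{\tanh\delta(\sigma-1)}{\sigma-1}+\frac{\pi I}{4T^2}+\frac2x\right).\]

{\rm(b)} Let the $a_n$ be real and $|c|=1$. Let $\theta\in(-\delta,\delta]$ maximize $|\Re(cZ_T(\theta))|$. Then
\[|\Re(c(S-\mathcal R_\theta))|\le H_T(c)+\sec^2(\delta t)\frac{\pi I}{4T^2}+O\Big(\frac1x\Big),\]
where the implied constant depends only on $(s-1)/T$.
\end{theorem}

Under the hypotheses of \cite{CH} we may let $\sigma_0\to-\infty$ along the ladder, and the integral in $\mathcal R_\delta$ tends to $0$. Thus (a) with $t=0$ gives \cite[Thm.~1.1]{CH} with the terms $1/L$ and $1/L^2$ deleted from \eqref{eq:CH}.

\subsection{Context and methods}
\subsubsection{Existing results}
For $s=1$, the problem goes back to Ingham's Tauberian theorem \cite{In}. Debruyne and Vindas \cite{DV} found the optimal constant $\pi/2$ in its finite form, as a bound on a limit superior. The explicit formula in \cite{CH} rests on the extremal functions of Carneiro and Littmann \cite{CL} and Vaaler \cite{Va}, and on a contour shift also used in \cite{RR}. Quantified forms of Ingham's theorem (see \cite{De}) assume continuation at all heights, and so address another question. We know of no earlier determination of a second term at fixed height.

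Our extremal functions come from the method of interpolation and Laplace transforms in \cite{GV,Li,CL}. The curve \eqref{eq:Z} is an exponential Euler spline. Its extremal role is akin to the inequalities of Bohr, Favard, Krein and Kolmogorov for differential operators.

The main application in \cite{CH} is to $a_n=\mu(n)$. A proof of the Riemann hypothesis has since been announced by Alp\"oge; see \cite{Ba}. We make no use of it, and it has no bearing on general bounded sequences. We claim no new numerical bound for the Mertens function.

\subsubsection{Strategy}
The following is motivation only. In the variable $u=\log(x/n)$, the method of \cite{CH} approximates a truncated exponential in $L^1(\R)$ by a function with spectrum in $[-T,T]$. However, only $u\le U=\log x$ matters, since $n\ge1$. The approximant may be large for $u>U$, and it can use that freedom to oscillate faster than $T$ for $u<U$. This is a case of superoscillation \cite{Be}.

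The model is the Coulomb phase $e^{iTu}(1-u/U)^{-iN}$. Continued through the lower half-plane, it has no spectrum above $T$. Yet its frequency at $u=0$ is $T+N/U$. The price is that its modulus is $e^{\pi N}$ for $u>U$. The gain is of order $N/U$, and the cost turns out to be of order $Ke^{\pi N}\sqrt N/U^2$. Balancing the two gives $T^*$.

The matching examples are square waves with a phase of the same kind. (Slowly varying frequencies are a familiar source of Tauberian counterexamples; cf.\ \cite{BDV}.) To get the constant $\sqrt8$, both phases need a further correction.

\subsection{Structure of the paper}
We construct the extremal functions in \S\ref{sec:extremal} and prove Theorem~\ref{thm:explicit} in \S\ref{sec:explicit}. The upper bound in Theorem~\ref{thm:lens} is proved in \S\ref{sec:upper}. The examples are in \S\ref{sec:lower}, where we finish the proofs of Theorems~\ref{thm:real} and~\ref{thm:lens}.

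\subsection{Notation}
We write $\widehat f(\nu)=\int_\R f(u)e^{-i\nu u}du$, and $\TV$ for total variation. We set
\[U=\log x,\qquad u_n=\log\frac xn,\qquad \langle f\rangle=\sum_{n\ge1}\frac{a_n}nf(u_n).\]
The Fourier series $\sgn\cos y=\sum_{m\in\mathbb Z}\gamma_me^{imy}$ converges boundedly. Here $\gamma_m=2\sin(\pi m/2)/(\pi m)$ for odd $m$, and $\gamma_m=0$ for even $m$.

\section{Extremal approximants to a truncated complex exponential}\label{sec:extremal}

\subsection{From a weight to an approximant}
\begin{lemma}\label{lem:weight}
Let $W$ be meromorphic on $|\Im\xi|\le T$ and bounded there for large $|\Re\xi|$, with finitely many poles, all simple and interior. Assume that, for some real $\theta$ and some function $G$ with $G(0)=0$,
\begin{equation}\label{eq:edge}
W(\tau\pm iT)=\pm i\delta e^{\mp iT\theta}G(\tau)\qquad(\tau\in\R).
\end{equation}
Let $\Gamma$ be the polygonal path through $-iT$, $\varrho-iT$, $\varrho+iT$, $iT$, where $\varrho>0$ is to the right of all poles. Put
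\[F(u)=\mathbf 1_{u\ge0}\sum\Res W(\xi)e^{\xi u},\qquad g(u)=\frac1{2\pi i}\int_\Gamma W(\xi)e^{\xi u}d\xi,\qquad f=F-g.\]
Then $f\in L^1(\R)$, and
\begin{align}
f(u)&=-\sgn(u)\frac{\cos T(u-\theta)}{2T}\int_0^\infty G(-\tau\sgn u)e^{-\tau|u|}d\tau&&(u\ne0),\label{eq:laplace}\\
\widehat f(\nu)&=\sum\Res\frac{W(\xi)}{i\nu-\xi}&&(|\nu|\ge T),\label{eq:fhat}
\end{align}
the residues being taken at the poles of $W$.
\end{lemma}
\begin{proof}
Move the vertical side of $\Gamma$ to $+\infty$ if $u<0$, and to $-\infty$ if $u>0$; in the latter case the residues cancel $F$. By \eqref{eq:edge},
\[W(\tau+iT)e^{iTu}-W(\tau-iT)e^{-iTu}=2i\delta G(\tau)\cos T(u-\theta).\]
This gives \eqref{eq:laplace}. Since $G(\tau)\ll|\tau|$, we have $f(u)\ll u^{-2}$, and $f$ is locally bounded. So $f\in L^1$.

Let $J(\zeta)=\frac1{2\pi i}\int_\Gamma W(\xi)(\zeta-\xi)^{-1}d\xi$. Then $\int_{-\infty}^0fe^{-\zeta u}du=J(\zeta)$ for $\Re\zeta<0$, and
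\[\int_0^\infty fe^{-\zeta u}du=\sum\Res\frac{W(\xi)}{\zeta-\xi}-J(\zeta)\]
for large $\Re\zeta$. Continue both identities to $\zeta=i\nu$, $|\nu|>T$, and add them. The case $|\nu|=T$ follows by continuity.
\end{proof}

The lemma applies to $W=w_\delta$, with $\theta=\delta$, $F(u)=\mathbf 1_{u\ge0}e^{zu}$, and $G$ equal to
\[G_z(\tau)=\tanh\delta(\tau-z)+\tanh\delta z=\frac{\sinh\delta\tau}{\cosh\delta z\,\cosh\delta(\tau-z)}.\]
Since $|\cosh(X+iY)|\ge\cosh X\cos Y$,
\begin{equation}\label{eq:Gz}
|G_z(\tau)|\le\sec^2(\delta t)|G_{\sigma-1}(\tau)|\le\sec^2(\delta t)\,\delta|\tau|.
\end{equation}

\subsection{The optimal weights}
The function $Z_T$ is continuous, changes sign under $\theta\mapsto\theta+2\delta$, and solves $Z'-zZ=\sgn\cos T\theta$. Comparing Fourier coefficients, we get
\begin{equation}\label{eq:Zseries}
Z_T(\theta)=\sum_{m\text{ odd}}\gamma_m\frac{e^{imT\theta}}{imT-z}.
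\end{equation}
Let $|c|=1$. After replacing $c$ by $-c$ if necessary, we may assume that $\Re(cZ_T)$ attains its maximum $H_T(c)$ at some $\theta\in(-\delta,\delta]$. Put
\begin{equation}\label{eq:W}
W(\xi)=\tfrac12\Big(cw_\theta(\xi)+\overline{cw_\theta(\bar\xi)}\Big).
\end{equation}

\begin{proposition}\label{prop:extremal}
This $W$ satisfies the hypotheses of Lemma~\ref{lem:weight}, with $F(u)=\mathbf 1_{u\ge0}\Re(ce^{zu})$, and with $\tau G(\tau)\ge0$ and $|G|\le|G_z|$. For $u\neq0$,
\[f(u)=C(u)\cos T(u-\theta),\qquad C(u)=\frac1{2T}\int_0^\infty|G(-\tau\sgn u)|e^{-\tau|u|}d\tau,\]
and $\|f\|_1=H_T(c)$. Moreover, with $k=G'(0)/2T\ge0$,
\begin{equation}\label{eq:tail}
C(u)\le\frac{\pi\sec^2\delta t}{4T^2u^2},\qquad C(u)=\frac k{u^2}\Big(1+O\Big(\frac\delta{|u|}\Big)\Big).
\end{equation}
The last estimate holds once $|u|/\delta$ is large, with constants depending only on $\delta t$.
\end{proposition}
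\begin{proof}
Since $|t|<T$, the only pole of $w_\theta$ in the strip is at $z$, with residue $1$.

Suppose first that $|\theta|<\delta$. Then \eqref{eq:edge} holds with
\[G(\tau)=-e^{-\tau\theta}\,\Re\frac{ce^{z\theta}}{\cosh\delta(\tau-z)}.\]
At an interior maximum, $cZ_T'(\theta)=ce^{z\theta}/\cosh\delta z$ equals $i\beta$ for a real $\beta$, and $\Re(cZ_T''(\theta))=-\beta t\le0$. Now $\Im(\cosh\delta z\,\cosh\delta(\tau-\bar z))=\frac12\sinh\delta\tau\,\sin2\delta t$. Hence
\begin{equation}\label{eq:Garc}
G(\tau)=\frac{\beta\sin(2\delta t)\,e^{-\tau\theta}\sinh\delta\tau}{2|\cosh\delta(\tau-z)|^2},
\end{equation}
and $\tau G(\tau)\ge0$. We have $|\beta|=e^{(\sigma-1)\theta}/|\cosh\delta z|$ and $2|\cosh(X+iY)|\ge e^{|X|}|\sin2Y|$. These give $|G|\le|G_z|$.

Suppose next that $\theta=\delta$. Then \eqref{eq:edge} holds with $G=\Re(cG_z)$. Let $p_\pm=\Re(ce^{\pm\delta z}/\cosh\delta z)$. The left and right derivatives of $\Re(cZ_T)$ at $\delta$ are $p_+$ and $-p_-$, so $p_\pm\ge0$. Expanding $\cosh\delta(\tau-\bar z)$, we obtain
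\begin{equation}\label{eq:Gcorner}
G(\tau)=\sinh\delta\tau\cdot\frac{p_+e^{\delta(\tau-2\Re z)}+p_-e^{-\delta(\tau-2\Re z)}}{2|\cosh\delta(\tau-z)|^2},
\end{equation}
and again $\tau G(\tau)\ge0$.

The formula for $f$ is now \eqref{eq:laplace}. By \eqref{eq:fhat} and \eqref{eq:Zseries},
\[\|f\|_1=\int_\R f(u)\sgn\cos T(u-\theta)\,du=\sum_m\gamma_me^{imT\theta}\widehat f(mT)=\Re(cZ_T(\theta)).\]
The first bound in \eqref{eq:tail} comes from \eqref{eq:Gz}. For the second, note that $|\tanh\delta(\tau-z)|\le\sec\delta t$, so that \eqref{eq:Garc} and \eqref{eq:Gcorner} give $G(\tau)=G'(0)\,\tau\,e^{O(\delta|\tau|)}$.
\end{proof}

For real $z$ and $c=1$ we have $\theta=\delta$ and $H_T(1)=(\tanh\delta z)/z$. This is the case solved in \cite{CL,Va}.

\section{The explicit formula}\label{sec:explicit}

\subsection{From sums to $L^1$ norms}
The point of the next estimate is that the part $u>U$ of $\|f\|_1$ corresponds to no integer $n$. It can pay for the errors that come from small $n$.

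\begin{proposition}\label{prop:sum}
Let $f$ be as in Proposition~\ref{prop:extremal}. For $T\ge4\pi$ and $x\ge e^2T$,
\[\sum_n\frac{|f(u_n)|}n\le\|f\|_1+O\Big(\frac1x\Big),\]
with a constant depending only on $\delta z$. For real $z$ and $c=1$, the last term may be taken to be $2/x$.
\end{proposition}
\begin{proof}
Let $L=\log(x/T)\ge2$ and $P=2\delta\le\frac14$. Call the zeros of $\cos T(u-\theta)$ nodes; they are $P$ apart. Let $u_*\in[L,L+P)$ be a node. Apply the inequality $\sum_n\varphi(n)\le\int\varphi+\frac12\TV(\varphi)$ to $\varphi(y)=y^{-1}|f(\log(x/y))|\mathbf 1_{y\ge xe^{-u_*}}$. We obtain
\begin{equation}\label{eq:disc}
\sum_n\frac{|f(u_n)|}n-\|f\|_1\le\frac1{2x}\TV_{(-\infty,u_*]}(e^u|f|)+\sum_{n\le T}\frac{C(u_n)}n-\int_{u_*}^\infty|f|.
\end{equation}

Both $C$ and $\Psi(u)=e^uC(u)$ are convex on each side of $0$. Let $b_1<\dots<b_j$ be consecutive nodes on one side. By convexity, $\frac12\int T|\sin T(u-\theta)|\Psi\,du$ over $[b_1,b_j]$ is at most the trapezoidal sum of the $\Psi(b_i)$, and $\TV_{[b_1,b_j]}\Psi\le\Psi(b_1)+\Psi(b_j)$. Therefore
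\begin{equation}\label{eq:nodes}
\tfrac12\TV_{[b_1,b_j]}(e^u|f|)\le\sum_i\Psi(b_i).
\end{equation}
By Jensen's inequality between nodes, and because $C$ decreases on $(0,\infty)$,
\begin{equation}\label{eq:gain}
\int_{u_*}^\infty|f|\ge\frac2\pi\int_{u_*+P/2}^\infty C.
\end{equation}

{\bf Case $z$ real, $c=1$.} The nodes are the multiples of $P$. Let $q=\sech^2\delta z\le1$, so that $k=\pi q/4T^2$. Integrating by parts,
\[C(u)=\frac1{2T|u|}\int_0^\infty G'(-\tau\sgn u)e^{-\tau|u|}d\tau,\qquad G'(\tau)=\delta\sech^2\delta(\tau-z).\]
As $|G''|\le PG'$, it follows that $k/(u(u+P))\le C(u)\le k/(u(u-P))$ for $u>P$.

It also follows that $|f|$ increases on $[-P,0)$ and decreases on $(0,P]$. Its one-sided limits at $0$ are $\frac12(1\pm\tanh\delta z)\le1-q/4$. So half the variation of $e^u|f|$ on $[-P,P]$ is at most $e^{1/4}(1-q/4)$.

Next, $C(\pm jP)\le1/(4\pi j^2)$ by \eqref{eq:tail}. The negative nodes thus contribute at most $\pi/24$ to \eqref{eq:nodes}. Since $e^u\le1+u+1.1u^2$ on $[0,2]$, the nodes in $(0,2]$ contribute at most
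\[\frac1{4\pi}\Big(\frac{\pi^2}6+P\Big(1+\log\frac2P\Big)+2.2P\Big)<0.24.\]
These three contributions total at most $1.66-0.32q$.

On $[2,u_*]$ we have $C(u)\le\frac87k/u^2$ and $e^{u/2}/u^2\le\frac4e\,e^{u_*/2}/u_*^2$. Hence the remaining nodes contribute at most
\[\frac87\cdot\frac4e\cdot\frac{ke^{u_*}}{L^2(1-e^{-P/2})}\le\frac{1.47\,kx}{L^2}.\]
The function $1/(y\log^2(x/y))$ decreases on $[1,T]$, and so
\[\sum_{n\le T}\frac{C(u_n)}n\le k\Big(1+\frac2{7L}\Big)\Big(\frac1{U^2}+\frac1L-\frac1U\Big)\le k\Big(\frac1{U^2}+\frac1L-\frac1U+\frac2{7L^2}\Big).\]
The right side of \eqref{eq:gain} is at least $2k/(\pi(u_*+P))\ge k\big(\frac2{\pi L}-\frac1{\pi L^2}\big)$. Since $U>4.5$, we conclude that \eqref{eq:disc} is at most $(1.66-0.32q)/x+kB$, where
\[B=\frac{0.364}L+\frac{2.08}{L^2}-\frac1{U+1.3}.\]
Put $d=L-\log T$, so that $kx=\frac\pi4qe^d$. Use $1/y\ge1.2/L-0.36y/L^2$ with $y=U+1.3$, and $\log T\ge2.53$. This gives $L^2B\le2.26-0.476d$, and so
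\[kxB\le\frac{\pi q}4\,\max_{d\in\R}\frac{e^d(2.26-0.476d)}{\max(2,d+2.53)^2}\le0.44\,q.\]
(The critical points solve a quadratic equation; the maximum is near $d=3.21$.) Finally, $1.66-0.32q+0.44q<2$.

{\bf General case.} Take $\varrho=\max(\Re z,0)+T$ in Lemma~\ref{lem:weight}. Then $g\ll1$ and $g'\ll T$ on $[-2P,2P]$, so $e^u|f|$ has variation $O(1)$ there. Choose a constant $u_0\ge2$ such that $C(u)=ku^{-2}(1+O(1/u))$ for $u\ge u_0$. By \eqref{eq:tail}, the nodes $b\le u_0+P$ with $|b|\ge P$ contribute $O(1)$ to \eqref{eq:nodes}.

If $L\le u_0$, then $x\ll T$, and the sum over $n\le T$ in \eqref{eq:disc} is $O(T^{-2})$; we are done. If $L>u_0$, the estimates of the first case bound \eqref{eq:disc} by $O(1/x)+kB$, with $2.08$ replaced by $O(1)$ in $B$. Then $kxB\le\frac\pi4\sec^2(\delta t)\max_de^d(O(1)-0.476d)\ll1$.
\end{proof}

\subsection{Shifting contours}
For $W$ as in Lemma~\ref{lem:weight} and any bounded sequence,
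\begin{equation}\label{eq:perron}
\langle F\rangle=\langle f\rangle+\frac1{2\pi i}\int_\Gamma W(\xi)A(1+\xi)x^\xi d\xi.
\end{equation}
Indeed, we may exchange sum and integral in $\langle g\rangle$, since $\sum_nn^{-1-\Re\xi}\le1+1/\Re\xi$ and $W(\xi)\ll\Re\xi$ on $\Gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Take $W=w_\delta$ for (a), and $W$ as in \eqref{eq:W} for (b). Then $\langle F\rangle$ equals $S$, respectively $\Re(cS)$. Move the vertical side of $\Gamma$ in \eqref{eq:perron} to $\Re\xi=\sigma_0-1$. The residues and the new vertical side give $\mathcal R_\delta$, respectively $\Re(c\mathcal R_\theta)$; in (b) we use $A(\bar\rho)=\overline{A(\rho)}$.

By \eqref{eq:edge} and \eqref{eq:Gz}, the horizontal sides contribute at most
\[\frac{\delta^2\sec^2\delta t}{2\pi}\cdot2I=\sec^2(\delta t)\frac{\pi I}{4T^2}.\]
In (b), Propositions~\ref{prop:extremal} and~\ref{prop:sum} bound $\langle f\rangle$. In (a), \eqref{eq:laplace} and \eqref{eq:Gz} give $|f|\le\sec^2(\delta t)|f_\sigma|$, where $f_\sigma$ is the function attached to $s=\sigma$, $c=1$. Apply Proposition~\ref{prop:sum} to $f_\sigma$.
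\end{proof}

\section{Seeing beyond height $T$}\label{sec:upper}
From now on $T$, $K$, $\sigma_0$ and $s$ are fixed, and $x\to\infty$. Put
\[N=\frac1\pi\log\frac{\sqrt8\,U}{K\sqrt{\log U}},\qquad\eta=\frac NU,\qquad\text{so that}\quad T^*=T+\eta.\]
The constant $\sqrt8$ enters only through the relation
\begin{equation}\label{eq:N}
e^{\pi N}\sqrt{2\pi N}\sim\frac{4U}K.
\end{equation}

\subsection{A stationary-phase estimate}
\begin{lemma}\label{lem:phase}
Let $b(r)/r$ be integrable on $(0,\infty)$. Let $\alpha>0$ be such that $e^{-\alpha y}b(e^y)$ is a Schwartz function. For $M\ge2$, $p\ne0$, $\Re p\ge0$ and $v=M/|p|$,
\[\Big|\int_0^\infty b(r)r^{iM}e^{-pr}\frac{dr}r\Big|\le\sqrt{\frac{2\pi}M}\Big(|b(v)|+O_{b,\alpha}\Big(\frac{v^\alpha}M\Big)\Big).\]
\end{lemma}
\begin{proof}
By continuity we may assume that $\arg p=\pi/2-\varphi$ with $0<\varphi<\pi$. Write $b(r)=\int_\R\beta(y)r^{\alpha+iy}dy$ with $\beta$ Schwartz. The modulus of our integral is
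\[|p|^{-\alpha}\Big|\int_\R\beta(y)|p|^{-iy}\,\Gamma(\alpha+i(M+y))\,e^{(\pi/2-\varphi)(M+y)}dy\Big|.\]
By Stirling's formula, the product of the last two factors is $O((M+|y|)^\alpha)$, so the range $|y|>M/2$ is negligible. For $|y|\le M/2$, that product is
\[\Gamma(\alpha+iM)e^{\pi M/2}\,M^{iy}\Big(e^{-\varphi M}+O\Big(\frac{1+y^2}M\Big)\Big);\]
here we use Stirling's formula again, and $\varphi e^{-\varphi Y}\le1/Y$. It remains to note that $|\Gamma(\alpha+iM)|e^{\pi M/2}=\sqrt{2\pi}M^{\alpha-1/2}(1+O(1/M))$ and $\int\beta(y)v^{iy}dy=v^{-\alpha}b(v)$.
\end{proof}

\subsection{A function with a large hidden tail}
Fix $0<\kappa<1$; implied constants in this section may depend on $\kappa$. Let $\ell=\log(1-u/U)$, and define
\[\Theta(u)=\exp\Big(-iN\ell-\frac{i\kappa}{2\pi}\ell^2\Big),\qquad\phi(u)=\frac{\Theta(u)-e^{i\eta u}}{u^2}.\]
These are holomorphic off $[U,\infty)$, since $\Theta(0)=1$ and $\Theta'(0)=i\eta$. On $(U,\infty)$ we take the boundary values from below, where $\Im\ell=\pi$, and we set $\Theta(U)=0$. If $\ell=\log r+i\varphi$, then
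\begin{equation}\label{eq:Theta}
|\Theta(u)|=e^{N\varphi}r^{\kappa\varphi/\pi}.
\end{equation}
In particular, $|\Theta|=1$ on $(-\infty,U)$, and $\phi\in L^1(\R)$.

\begin{lemma}\label{lem:phihat}
For $\nu\ge0$, $\widehat\phi(\nu)=2\pi\max(\eta-\nu,0)$. Moreover,
\[\int_{-T}^0|\widehat\phi(\nu)|d\nu\le\frac{4B_\kappa+o(1)}{KU},\qquad B_\kappa=\int_0^\infty\frac{v^{\kappa-1}dv}{(1+v)^2}=\Gamma(\kappa)\Gamma(2-\kappa).\]
\end{lemma}
\begin{proof}
For $\nu\ge\eta$, close the contour in the lower half-plane, using \eqref{eq:Theta}; we get $0$. For $\nu\le\eta$, indent the path so that it passes above $0$. The term $e^{i(\eta-\nu)u}/u^2$ then integrates to $0$, and $\widehat\phi(\nu)=\int\Theta(u)e^{-i\nu u}u^{-2}du$. If $0\le\nu\le\eta$, closing downwards gives $-2\pi i\cdot i(\eta-\nu)=2\pi(\eta-\nu)$.

Let $\nu=-\lambda<0$, and split the path at $u=U$. Rotate the part to the left of $U$ onto the ray $u=U(1+ir)$, $r>0$, where $|\Theta|=e^{-\pi N/2}r^{-\kappa/2}$. That part is $O(e^{-\pi N/2}/U)=o(1/U)$, uniformly in $\lambda$.

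On the other part put $u=U(1+r)$ and take complex conjugates. Its modulus is
\[\frac{e^{\pi N}}U\Big|\int_0^\infty b(r)r^{iN}e^{-i\lambda Ur}\frac{dr}r\Big|,\qquad b(r)=\frac{r^{1+\kappa}}{(1+r)^2}e^{\frac{i\kappa}{2\pi}\log^2r}.\]
Apply Lemma~\ref{lem:phase} with $v=N/(\lambda U)$, taking $\alpha=1/2$ for $v\ge1$ and $\alpha=1+\kappa/2$ for $v<1$. As $|d\lambda|=N\,dv/(Uv^2)$, the integral over all $\lambda>0$ is at most
\[\frac{e^{\pi N}\sqrt{2\pi N}}{U^2}\Big(\int_0^\infty|b(v)|\frac{dv}{v^2}+O\Big(\frac1N\Big)\Big).\]
We conclude by \eqref{eq:N}.
\end{proof}

Let $\chi$ be a Schwartz function such that $0\le\widehat\chi\le1$, $\widehat\chi=1$ on $[-T/2,T/2]$, and $\widehat\chi=0$ outside $[-T,T]$.

\begin{lemma}\label{lem:smooth}
We have $\sum_nn^{-1}|\phi-\phi*\chi|(u_n)=o(1/U)$.
\end{lemma}
\begin{proof}
Write $y=U-u$. We treat the ranges $u\le-U/2$, $|u|\le U/2$ and $u\ge U/2$ separately, using Taylor's formula in the middle one, and find that
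\[\phi'(u)\ll\frac{N^3}{Uy(U+y)}\quad(y\ge\tfrac12),\qquad\phi(u)\ll U^{-1-\kappa}(1+|y|)\quad(y\in\R).\]
The second bound uses \eqref{eq:Theta} and $e^{\pi N}\ll U$. Split $\int\chi(v)(\phi(u)-\phi(u-v))dv$ at $|v|=y/2$. For $y\ge0$, we obtain
\[|\phi-\phi*\chi|(u)\ll\frac{N^3}{U(1+y)(U+y)}+\frac{U^{-1-\kappa}}{(1+y)^2}.\]
Since $\sum_{j\le\log n<j+1}1/n\ll1$, our sum is $O(N^3U^{-2}\log U+U^{-1-\kappa})$.
\end{proof}

\subsection{The upper bound}
\begin{proposition}\label{prop:upper}
Uniformly for real sequences in $\cA$ and $|c|=1$,
\[|\Re(cE(s,x))|\le H_{T^*}(c)+o(1/U).\]
\end{proposition}
\begin{proof}
Let $W^*$, $f^*$, $\theta$, $C$, $k$ be given by Proposition~\ref{prop:extremal} at height $T^*$. All estimates below are uniform in $c$, and $0\le k\ll1$. Define
\[\psi(u)=k\,\Re\big(e^{iTu-iT^*\theta}\phi(u)\big).\]
We will bound $\langle f^*+\psi\rangle$ trivially, and then compare it with $\Re(cE)$.

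{\bf Step 1: the trivial bound.} We claim that
\begin{equation}\label{eq:step1}
\sum_n\frac{|f^*+\psi|(u_n)}n=H_{T^*}(c)-\frac{2k}{\pi U}+o\Big(\frac1U\Big).
\end{equation}
Let $U_1=U-\sqrt U$ and $V=U^{3/4}$. The terms with $u_n>U_1$ contribute $O(U^{-3/2})$. On $(-\infty,U_1]$, the function $f^*+\psi$ is bounded, and so is its derivative away from $0$. Hence the other terms add up to $\int_{-\infty}^{U_1}|f^*+\psi|+O(e^{-\sqrt U})$.

For $|u|\le V$, Taylor's formula gives $\psi\ll N/U^2$, and $NV/U^2=o(1/U)$. For $|u|\ge V$ and $u<U$, \eqref{eq:tail} gives
\[f^*(u)=k\frac{\cos T^*(u-\theta)}{u^2}+O(|u|^{-3}),\qquad(f^*+\psi)(u)=k\frac{\cos\vartheta(u)}{u^2}+O(|u|^{-3}),\]
where $\vartheta(u)=Tu-T^*\theta-N\ell-\frac\kappa{2\pi}\ell^2$. On $(-\infty,U_1]$, the derivative $\vartheta'=T+(N+\kappa\ell/\pi)/(U-u)$ is $T+o(1)$ and has variation $o(1)$. Integrate by parts against a periodic primitive of $|\cos|-2/\pi$. We see that both $|\cos\vartheta|$ and $|\cos T^*(u-\theta)|$ may be replaced by $2/\pi$ on $(-\infty,-V]\cup[V,U_1]$, at a cost of $O(V^{-2})$. Therefore
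\[\int_{-\infty}^{U_1}|f^*+\psi|=\int_{-\infty}^{U_1}|f^*|+o(1/U).\]
In the same way, $\int_{U_1}^\infty|f^*|=2k/(\pi U)+O(U^{-3/2})$. Since $\|f^*\|_1=H_{T^*}(c)$, \eqref{eq:step1} follows.

{\bf Step 2: a function with spectrum in $[-T,T]$.} Let $W^\circ(\xi)=\frac12\big(cw_\delta(\xi)+\overline{cw_\delta(\bar\xi)}\big)$, formed at height $T$. Let $f^\circ$ be the function that Lemma~\ref{lem:weight} attaches to it. In \eqref{eq:perron}, shift the contour a small fixed distance to the left of $\Re\xi=0$. This gives
\begin{equation}\label{eq:fcirc}
\Re(cE(s,x))=\langle f^\circ\rangle+O(U^{-2}).
\end{equation}
The weights $W^*$ and $W^\circ$ have the same polar parts in $|\Im\xi|\le T$. So $f^\circ-f^*=g^*-g^\circ$ is continuous, and we may move its contours onto the imaginary axis. Its Fourier transform is thus
\[(W^*-W^\circ)(i\nu)\ \ (|\nu|\le T),\qquad W^*(i\nu)\ \ (T\le|\nu|\le T^*),\qquad0\ \ (|\nu|\ge T^*).\]

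We now cancel the middle piece. Put $\psi_1(u)=k\,\Re\big(e^{iTu-iT^*\theta}(\phi*\chi)(u)\big)$. For $\nu\ge0$,
\begin{equation}\label{eq:psi1}
\widehat{\psi_1}(\nu)=\tfrac k2e^{-iT^*\theta}(\widehat\phi\,\widehat\chi)(\nu-T).
\end{equation}
By Lemma~\ref{lem:phihat}, this equals $\pi ke^{-iT^*\theta}\max(T^*-\nu,0)$ for $\nu\ge T$. On the other hand, \eqref{eq:edge} gives $(W^*)'(iT^*)=i\pi ke^{-iT^*\theta}$. Hence
\[Q(\nu)=W^*(i\nu)-\pi ke^{-iT^*\theta}(T^*-\nu)\]
vanishes to second order at $\nu=T^*$.

Fix a smooth $\chi_0$ that is $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$. Let $\psi_2$ be the real function such that $\widehat{\psi_2}(\nu)=Q(\nu)\chi_0((\nu-T)/\eta)$ for $T-\eta\le\nu\le T^*$, and $\widehat{\psi_2}(\nu)=0$ for all other $\nu\ge0$. Then $\widehat{\psi_2}$ is $C^1$, is $O(\eta^2)$, and has second derivative $O(1)$. So $\psi_2(u)\ll\min(\eta^3,\eta/u^2)$, and $\langle\psi_2\rangle\ll\eta^2=o(1/U)$.

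By construction, the real, continuous, integrable function
\[D=f^\circ-f^*-\psi_1-\psi_2\]
has $\widehat D$ supported in $[-T,T]$. By \eqref{eq:fcirc} and Lemma~\ref{lem:smooth},
\begin{equation}\label{eq:step2}
\Re(cE(s,x))=\langle f^*+\psi\rangle+\langle D\rangle+o(1/U).
\end{equation}

{\bf Step 3: using the bound on $A$.} As $D(u)=O_x(u^{-2})$ for $u\to-\infty$, the series $\langle D\rangle$ converges absolutely. Insert a factor $n^{-\epsilon}$, apply Fourier inversion, and let $\epsilon\to0^+$, as in \cite[Lemma~2.2]{CH}. We get
\[\langle D\rangle=\frac1{2\pi}\int_{-T}^T\big((W^*-W^\circ)(i\nu)-\widehat{\psi_1}(\nu)-\widehat{\psi_2}(\nu)\big)A(1+i\nu)x^{i\nu}d\nu.\]
The function $W^*-W^\circ$ is holomorphic and $O(1)$ on $R-1$, and it is $O(\eta+|\Re\xi|)$ on the top and bottom sides. Shifting the contour to the left, we see that it contributes $O(\eta/U+U^{-2})$. The term $\widehat{\psi_2}$ contributes $O(\eta^3)$. For $\widehat{\psi_1}$ we use $|A|\le K$, \eqref{eq:psi1} and Lemma~\ref{lem:phihat}. Thus
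\[|\langle D\rangle|\le\frac K{2\pi}\cdot2\cdot\frac k2\cdot\frac{4B_\kappa}{KU}+o\Big(\frac1U\Big)=\frac{2kB_\kappa}{\pi U}+o\Big(\frac1U\Big).\]
Together with \eqref{eq:step1} and \eqref{eq:step2}, this gives
\[|\Re(cE(s,x))|\le H_{T^*}(c)+\frac{2k(B_\kappa-1)+o(1)}{\pi U}.\]
Since $B_\kappa\to1$ as $\kappa\to1^-$, we are done.
\end{proof}

\section{Dirichlet series showing that $T^*$ is optimal}\label{sec:lower}

\begin{proposition}\label{prop:lower}
Let $0<\epsilon<1/2$. For all $x\ge x_0(\epsilon)$ and all $\theta\in\R$, there is a real sequence in $\cA$ with
\[E(s,x)=Z_{T^*}(\theta)+O(\epsilon/U),\]
where the implied constant depends only on $T$ and $s$.
\end{proposition}
\begin{proof}
{\bf Construction.} Choose an integer $n_0$ such that
\begin{equation}\label{eq:n0}
(T+1)\sum_{n\ge n_0}n^{-1-\sigma_0}<K(1-e^{-\pi\epsilon}).
\end{equation}
Put $y_0=\log n_0$, $U_0=U-y_0$, $T'=T+\epsilon/U$ and $M=N+\epsilon$. With $Y=(y-y_0)/U_0$, define
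\[\vartheta(y)=T^*\theta+T'(y-U)+\Big(M-\frac1{\pi\epsilon}\Big)\log Y+\frac{Y^\epsilon-1}{\epsilon\sin\pi\epsilon}.\]
This function is real for $y>y_0$ and holomorphic in the upper half-plane. For large $x$, it satisfies
\begin{equation}\label{eq:herglotz}
\Im\vartheta(y)\ge T'\,\Im y\qquad(\Im y\ge0,\ y\ne y_0).
\end{equation}
Let $h(y)=\sgn\cos\vartheta(y)$ for $y>y_0$. Set
\[a_n=\int_n^{n+1}h(\log r)\,dr\quad(n\ge n_0),\qquad a_n=0\quad(n<n_0).\]
Clearly $|a_n|\le1$. Let $\mathcal L(\xi)=\int_{y_0}^\infty h(y)e^{-\xi y}dy$ for $\Re\xi>0$. Then
\begin{equation}\label{eq:AL}
A(\rho)-\mathcal L(\rho-1)=\sum_{n\ge n_0}\int_n^{n+1}h(\log r)(n^{-\rho}-r^{-\rho})\,dr.
\end{equation}
For $\Re\rho>0$, the $n$th term is at most $|\rho|n^{-1-\Re\rho}$. So the right side is holomorphic there, and on $R$ it is bounded by the left side of \eqref{eq:n0}.

{\bf The sequence lies in $\cA$.} For $m\ge1$, let
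\[J_m(\xi)=\int_{y_0}^{y_0+i\infty}e^{im\vartheta(y)-\xi y}dy.\]
By \eqref{eq:herglotz}, $J_m$ is holomorphic for $\Im\xi<T'$, and $|J_m(\xi)|\le e^{-y_0\Re\xi}/(mT'-\Im\xi)$. Also by \eqref{eq:herglotz}, we may rotate the ray onto $(y_0,\infty)$ if $\Re\xi>0$, and onto $(-\infty,y_0)$ if $\Re\xi<0$. The first rotation shows that
\begin{equation}\label{eq:Lseries}
\mathcal L(\xi)=\sum_{m\ge1}\gamma_m\Big(J_m(\xi)+\overline{J_m(\bar\xi)}\Big).
\end{equation}
This continues $\mathcal L$ to the strip $|\Im\xi|<T'$, and hence $A$ to a neighborhood of $R$.

Now let $\xi\in R-1$ with $\Re\xi<0$, and use the second rotation. For $y=y_0-U_0r$, $r>0$,
\[e^{i\vartheta(y)}=e^{iT^*\theta-iT'U_0(1+r)}\,e^{-\pi M}r^{iM}\,\frac{b(r)}r,\]
where
\[b(r)=r^{1-\frac i{\pi\epsilon}}\exp\Big(\frac1\epsilon+\frac{i(r^\epsilon e^{i\pi\epsilon}-1)}{\epsilon\sin\pi\epsilon}\Big),\qquad|b(r)|=r\,e^{(1-r^\epsilon)/\epsilon}\le\min(1,e^{1/\epsilon}r).\]
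The terms with $m\ge3$ in \eqref{eq:Lseries} are therefore $O_\epsilon(Ue^{-3\pi N})=o(1)$ in total.

For $m=1$, apply Lemma~\ref{lem:phase} with $\alpha=1/2$ and $p=U_0(iT'-\xi)$. Let $v_\pm=M/(U_0|\xi\mp iT'|)$; then $v_\pm\ll_\epsilon M$, since $T'-T=\epsilon/U$. By \eqref{eq:N},
\[\gamma_1U_0e^{-\pi M}\sqrt{2\pi/M}\sim\frac2\pi\cdot\frac{2\pi U}{e^{\pi N}\sqrt{2\pi N}}\,e^{-\pi\epsilon}\sim Ke^{-\pi\epsilon}\cdot\frac{4U}{K\cdot 4U/K}=Ke^{-\pi\epsilon}.\]
Hence
\[|\mathcal L(\xi)|\le Ke^{-\pi\epsilon}|e^{-\xi y_0}|\big(|b(v_+)|+|b(v_-)|\big)+o(1).\]
We have $b(v_\pm)=o(1)$ unless $|\xi\mp iT'|\le U^{-1/2}$. That can happen for only one of the two signs, and then $|e^{-\xi y_0}|=1+o(1)$. So $|\mathcal L|\le Ke^{-\pi\epsilon}+o(1)$ on $R-1$, its right side included by continuity. By \eqref{eq:n0} and \eqref{eq:AL}, $|A|\le K$ on $R$ for large $x$.

{\bf The value of $E$.} Compare sums with integrals as in \eqref{eq:AL}. We find that
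\[E(s,x)=x^z\Big(\int_{y_0}^Uh(y)e^{-zy}dy-\mathcal L(z)\Big)+o(1/U).\]
(If $\sigma<1$, we have inserted the term $x^z\mathcal L(z)$, which is $O_\epsilon(x^{\sigma-1})$ by \eqref{eq:Lseries}.) Expand $h$ in its Fourier series. Cauchy's theorem on the half-strip above $[y_0,U]$ turns the main term into
\begin{equation}\label{eq:Evalue}
\sum_{m\ge1}\gamma_m\int_0^\infty\Big(-i\,e^{im\vartheta(U+iv)}e^{-izv}+i\,\overline{e^{im\vartheta(U+iv)}}\,e^{izv}\Big)dv.
\end{equation}
Now $\vartheta(U)=T^*\theta$, and
\[\vartheta'(U)=T'+\frac1{U_0}\Big(M-\frac1{\pi\epsilon}+\frac1{\sin\pi\epsilon}\Big)=T^*+O\Big(\frac\epsilon U\Big)\]
for large $x$. Also $\vartheta''(U+iv)\ll N/U^2$ for $v\ge0$. By \eqref{eq:herglotz}, it follows that
\[\big|e^{im\vartheta(U+iv)}-e^{imT^*\theta-mT^*v}\big|\ll me^{-mTv}(v+v^2)\frac\epsilon U.\]
Since $|t|<T$, we may make this replacement in \eqref{eq:Evalue} at a total cost of $O(\epsilon/U)$. What remains is
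\[\sum_{m\ge1}\gamma_m\Big(\frac{e^{imT^*\theta}}{imT^*-z}+\frac{e^{-imT^*\theta}}{-imT^*-z}\Big),\]
which is $Z_{T^*}(\theta)$ by \eqref{eq:Zseries}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lens}]
The real sequences in $\cA$ form a convex set, and $E$ is linear, so the set of values is convex. By Propositions~\ref{prop:upper} and~\ref{prop:lower}, its support function is $H_{T^*}(c)+o(1/U)$, uniformly for $|c|=1$. The Hausdorff distance between two bounded convex sets is the uniform distance between their support functions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Given a complex sequence in $\cA$, choose $|c|=1$ with $cE(\sigma,x)\ge0$. The real sequence $\Re(ca_n)$ has Dirichlet series $\frac12\big(cA(\rho)+\overline{cA(\bar\rho)}\big)$. It therefore lies in $\cA$, and its value of $E$ is $|E(\sigma,x)|$. So the supremum may be taken over real sequences.

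By Theorem~\ref{thm:lens}, it equals $H_{T^*}(1)+o(1/U)$, where $H_T(1)=\tanh(\pi z/2T)/z$. Finally,
\[H_{T^*}(1)=H_T(1)-\frac{\pi\eta}{2T^2}\sech^2\delta z+O(\eta^2).\qedhere\]
\end{proof}

\section{Final remarks}

\subsection{Complex coefficients and non-real $s$}
We have not found the optimal constant when neither $a_n$ nor $s$ is real. Theorem~\ref{thm:lens} shows that it is at least $|(\tanh\delta z)/z|$. Theorem~\ref{thm:explicit}(a) bounds it from above by $\sec^2(\delta t)\tanh(\delta(\sigma-1))/(\sigma-1)$. The two bounds agree at $t=0$, and are close when $|t|$ is small compared to $T$.

\subsection{Explicitness and scope}
The terms $o(\cdot)$ in Theorems~\ref{thm:real} and~\ref{thm:lens} are not explicit, and depend on $T$, $K$, $\sigma_0$ and $s$. For numerical work one should use Theorem~\ref{thm:explicit}(a). The examples in \S\ref{sec:lower} depend on $x$, and we continue them only to a neighborhood of $R$. We have not shown that the lower bound persists if $A$ is required to be meromorphic on all of $\mathbb C$.

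\end{document}
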